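\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\Cm}{\mathbf{C}_{\rm min}}
\newcommand{\oCm}{\overline{\mathbf{C}}_{\rm min}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\title[A short proof of the exit time asymptotics]{A short proof of the exit time asymptotics for non-reversible elliptic diffusions}
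\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the exit from a potential well $\Omega$ of the diffusion
$$dX_t=-(\nabla f+\bl)(X_t)\,dt+\sqrt h\,dB_t,\qquad \nabla f\cdot\bl=0,$$
when the drift may vanish on $\pa\Omega$. Le Peutrec, Michel, and Nectoux proved that, as $h\to0$, the exit time is exponentially close to an exponential variable whose parameter is the principal Dirichlet eigenvalue, and that this eigenvalue obeys an Eyring-Kramers formula when $\div\bl=0$. We give a short and elementary proof of both theorems. It uses one explicit barrier, Girsanov's formula, and the Poincar\'e inequality on a ball. It also lowers the remainder in the Eyring-Kramers formula from $O(h^{1/4})$ to $O(h^{1/2})$, under a weaker assumption.
\medskip

\noindent\textbf{Keywords.} Metastability, exit time, principal eigenvalue, Eyring-Kramers formula, non-reversible diffusions.\\
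\textbf{AMS classification.} 60J60, 35P15, 35B25.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Purpose of this work}
Let $M$ be a flat torus of dimension $d$, let $\Omega\subset M$ be a $\mathcal C^\infty$ domain, and let $\bb:M\to\mathbb R^d$ be a smooth vector field. For $h>0$, we consider the diffusion
\begin{equation}\label{eq.sde}
dX_t=\bb(X_t)\,dt+\sqrt h\,dB_t
\end{equation}
and its exit time $\tau=\inf\{t\ge0,\ X_t\notin\Omega\}$. We are interested in the behavior as $h\to0$ of $\tau$ and of the principal eigenvalue $\lambda_h$ of minus the generator of \eqref{eq.sde}, with Dirichlet conditions on $\pa\Omega$.

When $\bb$ points inwards along $\pa\Omega$, the logarithmic asymptotics of $\EE[\tau]$ belong to the theory of Freidlin and Wentzell \cite{FW}, and the exponential exit law is due to Day \cite{Day}. For gradient drifts, sharp prefactors are given in \cite{HN}, and in \cite{LN,Ne1} when $\pa\Omega$ contains equilibria. In the absence of a boundary, Eyring-Kramers formulas are proved in \cite{BEGK} for reversible processes and in \cite{LM,LS} for non-reversible ones with a Gibbs invariant measure.

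Le Peutrec, Michel, and Nectoux \cite{LMN} treated non-reversible drifts and equilibria on $\pa\Omega$ at the same time. For a single well, they established the following.
\begin{itemize}
\item[R1.] The generator has a spectral gap which is uniform in $h$, the eigenvalue $\lambda_h$ obeys the Arrhenius law, and the law and the mean of $\lambda_h\tau$ are exponentially close to those of a standard exponential variable.
\item[R2.] If the Gibbs measure is invariant, and under a local condition at the lowest points of $\pa\Omega$, the eigenvalue $\lambda_h$ obeys an Eyring-Kramers formula.
\end{itemize}
Their proof combines Freidlin-Wentzell graphs, Day's exponential leveling theorems, the count of the small eigenvalues of the Dirichlet Witten Laplacian from \cite{LN}, and resolvent estimates obtained from a Grushin problem. We know of no other proof. The later work \cite{LMN2}, on non-Gibbsian processes with no equilibrium on $\pa\Omega$, takes R1 as an input, and \cite{Ne2} concerns transitions between two wells in $\mathbb R^d$.

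The purpose of this work is to prove R1 and R2 in full without any of these tools. No result on the small noise limit is quoted.

\subsection{Assumptions}
We always assume that there are a smooth Morse function $f:M\to\mathbb R$ and a smooth vector field $\bl$ such that
\begin{equation}\label{ortho}\tag{\textbf{Ortho}}
\bb=-(\nabla f+\bl)\quad\text{and}\quad\bl\cdot\nabla f=0\quad\text{on }M.
\end{equation}
Set $\Cm:=\Omega\cap\{f<\min_{\pa\Omega}f\}$ and $\mathsf Z:=\pa\Cm\cap\pa\Omega$. The second standing assumption is
\begin{equation}\label{well}\tag{\textbf{One-Well}}
\text{$f$ has exactly one critical point $x_0$ in $\Omega$, and $\mathsf Z\neq\emptyset$.}
\end{equation}
Then $\Cm\ne\emptyset$, so every minimum point of $f|_{\overline\Omega}$ lies in $\Omega$ and equals $x_0$. The depth of the well is
$$V:=\min_{\pa\Omega}f-f(x_0)>0 .$$
Note that each $z\in\mathsf Z$ minimizes $f|_{\pa\Omega}$. Critical points of $f$ of any index are allowed on $\pa\Omega$.

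The Eyring-Kramers formula requires two more assumptions. The first one is
\begin{equation}\label{div}\tag{\textbf{Div-free}}
\div\bl=0\quad\text{on }M.
\end{equation}
The second one, in which $n$ is the outward unit normal to $\pa\Omega$, asks that for all $z\in\mathsf Z$,
\begin{equation}\label{normal}\tag{\textbf{Normal}}
\begin{cases}
\det\Hess(f|_{\pa\Omega})(z)\neq0&\text{if }\nabla f(z)\ne0,\\[2pt]
\big(\Hess f(z)+{}^t\!\Jac\bl(z)\big)n(z)=\mu(z)\,n(z)\text{ with }\mu(z)<0&\text{if }\nabla f(z)=0.
\end{cases}
\end{equation}
These are the assumptions of \cite{LMN}, except that we do not require $\bl(z)=0$ in the first line of \eqref{normal}.

\subsection{The deterministic dynamical system}
Let $\varphi_t$ be the flow of $\bb$. We denote by $\mathcal A(\{x_0\})$ the set of the points $x$ such that $\varphi_t(x)\in\Omega$ for all $t\ge0$ and $\varphi_t(x)\to x_0$ as $t\to+\infty$. By \eqref{ortho},
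\begin{equation}\label{eq.decr}
\tfrac{d}{dt}f=-|\nabla f|^2\quad\text{along the flows of both $-\nabla f-\bl$ and $-\nabla f+\bl$.}
\end{equation}
Since $f$ is a Morse function, its critical set $\mathsf U$ is finite, and for some $c>0$,
\begin{equation}\label{eq.morse}
|\nabla f(x)|\ge c\,\dist(x,\mathsf U)\quad\text{on }M.
\end{equation}
For $z\in\mathsf U$, write $\mathsf H=\Hess f(z)$ and $\mathsf L=\Jac\bl(z)$. Expanding $\bl\cdot\nabla f=0$ to second order at $z$ gives $\bl(z)=0$ and $\mathsf Ly\cdot\mathsf Hy=0$ for all $y\in\mathbb R^d$. Hence
\begin{equation}\label{eq.anti}
\mathsf{HL}\ \text{ and }\ \mathsf{LH}^{-1}=\mathsf H^{-1}(\mathsf{HL})\mathsf H^{-1}\ \text{ are antisymmetric.}
\end{equation}
In particular, $\div\bl(z)=\operatorname{Tr}\big(\mathsf H^{-1}(\mathsf{HL})\big)=0$, and \eqref{eq.morse} yields
\begin{equation}\label{eq.divl}
|\div\bl|\le C|\nabla f|\quad\text{on }M.
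\end{equation}

\subsection{Main results}
Let $m$ be the probability measure on $\Omega$ proportional to $e^{-2f/h}dx$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and the norm of the complex space $L^2(m)$. Minus the generator of \eqref{eq.sde} and its adjoint in $L^2(m)$ are
$$L_h=-\tfrac h2\Delta+(\nabla f+\bl)\cdot\nabla,\qquad L_h^*=-\tfrac h2\Delta+(\nabla f-\bl)\cdot\nabla-\div\bl,$$
both with domain $D(L_h)=H^2(\Omega)\cap H^1_0(\Omega)$. We use the following textbook facts, which hold for each fixed $h>0$ (see \cite[Chapter 6]{Ev}, \cite[Chapter 7]{Pa}, and \cite[Chapter 3]{Pi}).
\begin{itemize}
\item The operator $L_h$ has a compact resolvent, and $-L_h$ generates an analytic semigroup $(S_t)_{t\ge0}$. For bounded $g$, it is given by $S_tg(x)=\EE_x[g(X_t)\mathbf 1_{t<\tau}]$.
\item The principal eigenvalue $\lambda_h$ is real, and there are $u,u^*\in\mathcal C^\infty(\overline\Omega)$, positive in $\Omega$ and zero on $\pa\Omega$, such that $L_hu=\lambda_hu$ and $L_h^*u^*=\lambda_hu^*$.
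\end{itemize}
If $\nu$ denotes the probability measure proportional to $u^*m$, it follows that
\begin{equation}\label{eq.qsd}
\PP_\nu[\tau>t]=\frac{\langle S_t1,u^*\rangle}{\langle1,u^*\rangle}=e^{-\lambda_ht}.
\end{equation}

The first result is \cite[Theorem 1]{LMN}.

\begin{theorem}\label{th.1}
Assume \eqref{ortho} and \eqref{well}, and let $K\subset\mathcal A(\{x_0\})$ be compact. There are $c,h_0>0$ such that the following holds for $h\in(0,h_0]$.
\begin{enumerate}
\item[a.] One has $\sigma(L_h)\cap\{\Re\mathsf z\le c\}=\{\lambda_h\}$. Moreover, $\lim_{h\to0}h\ln\lambda_h=-2V$.
\item[b.] Uniformly in $x\in K$, one has $\lambda_h\,\EE_x[\tau]=1+O(e^{-c/h})$.
\item[c.] For all $x\in K$ and $t\ge0$, one has $\big|\PP_x[\lambda_h\tau>t]-e^{-t}\big|\le e^{-c/h}$.
\end{enumerate}
\end{theorem}

The second result contains \cite[Theorem 2]{LMN}.

\begin{theorem}\label{th.2}
Assume \eqref{ortho}, \eqref{well}, \eqref{div}, and \eqref{normal}. Then $\mathsf Z$ is finite and, as $h\to0$,
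$$\lambda_h=\big(\kappa_1h^{-\frac12}+\kappa_2+O(h^{\frac12})\big)\,e^{-2V/h},$$
where
\begin{align*}
\kappa_1&=\frac{\sqrt{\det\Hess f(x_0)}}{\sqrt\pi}\sum_{z\in\mathsf Z,\ \nabla f(z)\ne0}\frac{\pa_nf(z)}{\sqrt{\det\Hess(f|_{\pa\Omega})(z)}},\\
\kappa_2&=\frac{\sqrt{\det\Hess f(x_0)}}{\pi}\sum_{z\in\mathsf Z,\ \nabla f(z)=0}\frac{|\mu(z)|}{\sqrt{|\det\Hess f(z)|}}.
\end{align*}
\end{theorem}

\noindent Two comments are in order.
\begin{itemize}
\item The remainder obtained in \cite{LMN} is $O(h^{1/4})$ in general, and $O(h^{1/2})$ if $\kappa_1\kappa_2=0$ or $\bl=0$.
\item When $\pa\Omega$ contains no critical point of $f$, the condition $\bl(z)=0$ was already removed in \cite{LMN2}, where a complete expansion is obtained without \eqref{div}.
\end{itemize}

\subsection{Strategy of the proof and organization of the paper}
Section~\ref{sec.exit} proves the Arrhenius law. It also bounds the probability of an early exit, by means of a barrier which remains valid up to an energy $O(h)$ below $\min_{\pa\Omega}f$.

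In Section~\ref{sec.spec}, we show that $\Re\langle L_hw,w\rangle\ge c_0\|w\|^2$ for $w\perp u^*$. This is the central point. The hyperplane $(u^*)^\perp$ is invariant under $S_t$, so this inequality gives the spectral gap and the decay of the semigroup at once, with no resolvent estimate. After a time of order $1/h$, the survival probability is therefore $e^{-\lambda_ht}u(x)$ up to an exponentially small error. The process is unlikely to have left by then, which forces $u$ to be close to $1$. Theorem~\ref{th.1} is read off from these two facts in Section~\ref{sec.th1}. In Section~\ref{sec.th2}, the same pointwise bound, applied to $u^*$, reduces $\lambda_h$ to the flux of an explicit function through $\pa\Omega$.

Several ingredients come from earlier work. Exponential barriers are classical, and Lemma~\ref{le.low} is the usual lower bound argument of \cite{FW}. The identity \eqref{eq.qsd} and the inequality \eqref{eq.divl} also underlie \cite{LMN}. Steps 1 and 2 of Proposition~\ref{pr.coer} follow the Lyapunov approach to Poincar\'e inequalities \cite{BBCG}, used at the scale $\sqrt h$ in \cite{MS}, and Step 3 is the two-dimensional case of Ky Fan's principle \cite{Fan}. Pairing a boundary layer with a solution of the adjoint equation goes back to the formal computations of \cite{MaSc}. The closest rigorous precedent for Section~\ref{sec.th2} is the capacity estimate of Lee and Seo \cite{LS}, which combines one test function with a pointwise bound on an equilibrium potential. The error function profile at a saddle point is the one of \cite{BEGK,LM,LMN}.

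\medskip
\noindent\textbf{Conventions.} From now on, \eqref{ortho} and \eqref{well} hold and $h$ is small enough. The constants $C,c>0$ may change from line to line, and do not depend on $h$, $x$, or $t$. Adding a constant to $f$, we assume that
$$\min_{\pa\Omega}f=0,\quad\text{so that}\quad f(x_0)=-V\quad\text{and}\quad\Cm=\Omega\cap\{f<0\}.$$

\section{Rough estimates on the exit time from $\Omega$}\label{sec.exit}

\subsection{Upper bound on the exit rate}

\begin{lemma}\label{le.up}
For each $\alpha\in(0,2)$, there is $C>0$ such that $\lambda_h\le Ce^{-\alpha V/h}$ and
\begin{equation}\label{eq.early}
\PP_x[\tau\le t]\le C\big(te^{-\alpha V/h}+e^{\alpha f(x)/h}\big)\quad\text{for all }x\in\Omega,\ t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For $R>0$, set $W=e^{\alpha(f/h+R)}$ and $D=\Omega\cap\{f<-Rh\}$. Then $\overline D\subset\Omega$, and $v:=1-W$ is positive in $D$ and zero on $\pa D$. By \eqref{ortho},
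$$L_hv=\frac{\alpha}{2h}\big(h\Delta f-(2-\alpha)|\nabla f|^2\big)W.$$
The critical points of $f$ in $\oCm$ are $x_0$ and possibly some points of $\mathsf Z$, where $f=0$. Near each such point $z$, \eqref{eq.morse} gives $|f-f(z)|\le C|\nabla f|^2$. Therefore
$$|\nabla f|^2\ge c\min(f+V,-f)\quad\text{on }\Cm.$$
We can thus fix $R$, independent of $h$, such that $L_hv\le0$ on $D\cap\{f\ge-V+Rh\}$. On the rest of $D$, we have $L_hv\le CW\le Ce^{-\alpha V/h}$ and $v\ge\frac12$. Hence $L_hv\le\varepsilon v$ on $D$, with $\varepsilon=Ce^{-\alpha V/h}$.

By It\^o's formula, $e^{\varepsilon t}v(X_t)$, stopped at the exit from $D$, is a submartingale. Since $v\le1$, and $v=0$ on $\pa D$, we get
$$\PP_x[\tau>t]\ge e^{-\varepsilon t}\max(v(x),0).$$
This holds for $x\in D$, and trivially for $x\in\Omega\setminus D$. It implies $\PP_x[\tau\le t]\le\varepsilon t+W(x)$, which is \eqref{eq.early}. Integrating it against $\nu$ and letting $t\to\infty$ in \eqref{eq.qsd} gives $\lambda_h\le\varepsilon$.
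\end{proof}

\subsection{Lower bound on the exit rate}
We recall Girsanov's formula \cite[Section 3.5]{KS}. Let $\gamma:[0,T]\to M$ be a piecewise $\mathcal C^1$ path with $\gamma_0=x$. Set $Y_t=\gamma_t+\sqrt hB_t$ and $a_t=\bb(Y_t)-\dot\gamma_t$. Then, for Borel $g\ge0$,
\begin{equation}\label{eq.gir}
\EE_x[g(X_T)]=\EE[g(Y_T)\,G],\qquad G=\exp\Big(\frac1{\sqrt h}\int_0^Ta_t\cdot dB_t-\frac1{2h}\int_0^T|a_t|^2dt\Big).
\end{equation}

\begin{lemma}\label{le.low}
One has $\lambda_h>0$ and $\liminf_{h\to0}h\ln\lambda_h\ge-2V$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$, and write $I(\gamma)=\frac12\int|\dot\gamma_t-\bb(\gamma_t)|^2dt$. In this proof, $C$ does not depend on $\delta$.
\medskip

\noindent\textbf{Step 1. A way out of $\Omega$.} We claim that each $x\in\Omega$ is the origin of a path $\gamma$ of duration $T\le T_\delta$, with $T_\delta$ independent of $x$, such that
$$|\dot\gamma|\le C,\qquad\dist(\gamma_T,\Omega)\ge\delta,\qquad I(\gamma)\le2V+C\delta.$$
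A segment of length at most $2\delta$, run at unit speed, has action at most $C\delta$. Start by following $\varphi_t(x)$, at no cost, until it comes within $\delta$ of $\pa\Omega\cup\{x_0\}$. Up to that moment $|\nabla f|$ is bounded below, so this takes a bounded time by \eqref{eq.decr}. If the point reached is within $\delta$ of $\pa\Omega$, one segment completes the path.

Otherwise, use a fixed point $y\in\Cm$ within $\delta$ of $\pa\Omega$, which exists since $\mathsf Z\neq\emptyset$. By \eqref{eq.decr}, the trajectory of $-\nabla f+\bl$ issued from $y$ stays in the compact set $\Omega\cap\{f\le f(y)\}$, and therefore enters the ball $B(x_0,\delta)$. Run backwards, it is a path from this ball to $y$ with $\dot\gamma=\nabla f-\bl$. Its action is
$$2\int|\nabla f(\gamma_t)|^2dt=2\int\tfrac d{dt}f(\gamma_t)\,dt\le2V.$$
Adding one segment before it and one after it proves the claim.
\medskip

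\noindent\textbf{Step 2. Conclusion.} Apply \eqref{eq.gir} to this path. By the inequalities of Doob and Chebyshev, with probability at least $\frac12$, both $\sup_{t\le T}|B_t|$ and $|\int_0^Ta_t\cdot dB_t|$ are at most $h^{-1/4}$. On this event, $|Y_t-\gamma_t|\le h^{1/4}$ on $[0,T]$, so that $Y_T\notin\Omega$ and $h\ln G\ge-I(\gamma)-o(1)$, uniformly in $x$. Together with \eqref{eq.qsd}, this gives
$$\lambda_hT_\delta\ge1-e^{-\lambda_hT_\delta}\ge\inf_{x\in\Omega}\PP_x[\tau\le T_\delta]\ge\tfrac12e^{-(2V+C\delta+o(1))/h}.$$
It remains to let $h\to0$ and then $\delta\to0$.
\end{proof}

\section{Spectral analysis of $L_h$}\label{sec.spec}

\subsection{Coercivity on an invariant hyperplane}

\begin{proposition}\label{pr.coer}
There is $c_0>0$, independent of $h$, such that
$$\Re\langle L_hw,w\rangle\ge c_0\|w\|^2\quad\text{for all }w\in D(L_h)\text{ with }\langle w,u^*\rangle=0.$$
\end{proposition}

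\begin{proof}
For $g\in D(L_h)$, an integration by parts and \eqref{ortho} give
$$Q(g):=\Re\langle L_hg,g\rangle=\mathcal E(g)-\frac12\int(\div\bl)|g|^2dm,\quad\text{where }\ \mathcal E(g):=\frac h2\int|\nabla g|^2dm.$$
In particular, $Q$ is a Hermitian form.
\medskip

\noindent\textbf{Step 1. Comparison of $Q$ and $\mathcal E$.} The divergence of $|g|^2e^{-2f/h}\nabla f$ has zero integral over $\Omega$, that is,
$$\frac2h\int|\nabla f|^2|g|^2dm=\int\big(\Delta f\,|g|^2+2\Re(\bar g\,\nabla g)\cdot\nabla f\big)dm.$$
Since $2|g||\nabla g||\nabla f|\le h|\nabla g|^2+h^{-1}|\nabla f|^2|g|^2$, we obtain
\begin{equation}\label{eq.hardy}
\frac1h\int|\nabla f|^2|g|^2dm\le2\mathcal E(g)+C\|g\|^2.
\end{equation}
By \eqref{eq.divl}, $|\div\bl|\le C\sqrt h\,(1+h^{-1}|\nabla f|^2)$. Hence \eqref{eq.hardy} implies
\begin{equation}\label{eq.Q}
Q(g)\ge\tfrac12\mathcal E(g)-C\sqrt h\,\|g\|^2.
\end{equation}

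\noindent\textbf{Step 2. Coercivity on some hyperplane.} For $z\in\mathsf U$, let $\mathsf B_z$ be the ball of center $z$ and radius $R\sqrt h$. Outside these balls, $|\nabla f|^2\ge cR^2h$ by \eqref{eq.morse}. In view of \eqref{eq.hardy}, we can fix $R$, independent of $h$, such that
\begin{equation}\label{eq.out}
\int_{\Omega\setminus\bigcup_z\mathsf B_z}|g|^2dm\le\tfrac12\big(\mathcal E(g)+\|g\|^2\big).
\end{equation}
Assume now that $\int_{\mathsf B_{x_0}}g\,dx=0$, and extend $g$ by zero to an element of $H^1(M)$. Each ball $\mathsf B_z$ contains a set $N_z$, of at least one third of its volume, on which $g$ has zero mean. Indeed, we may take $N_{x_0}=\mathsf B_{x_0}$. For $z\ne x_0$, we may take $N_z=\mathsf B_z\setminus\Omega$, because $z\notin\Omega$ and $\pa\Omega$ is smooth.

If $g_z$ is the mean of $g$ on $\mathsf B_z$, then $|N_z|\,|g_z|^2\le\int_{N_z}|g-g_z|^2dx$. The Poincar\'e-Wirtinger inequality on $\mathsf B_z$ thus gives
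$$\int_{\mathsf B_z}|g|^2dx\le C\int_{\mathsf B_z}|g-g_z|^2dx\le Ch\int_{\mathsf B_z}|\nabla g|^2dx.$$
As $|f-f(z)|\le Ch$ on $\mathsf B_z$, the same inequality holds with the weight $e^{-2f/h}$. Summing over $z$ and adding \eqref{eq.out}, we find $\|g\|^2\le C\mathcal E(g)$. By \eqref{eq.Q}, there is $c_0>0$ such that
\begin{equation}\label{eq.hyp}
Q(g)\ge2c_0\|g\|^2\quad\text{whenever }\int_{\mathsf B_{x_0}}g\,dx=0.
\end{equation}

\noindent\textbf{Step 3. Change of hyperplane.} Let $w\perp u^*$, with $\|w\|=\|u^*\|=1$. Note that $Q(u^*)=\Re\langle u^*,L_h^*u^*\rangle=\lambda_h$. The plane spanned by $w$ and $u^*$ has an orthonormal basis $(g_1,g_2)$ with $\int_{\mathsf B_{x_0}}g_1\,dx=0$. We compute the trace of $Q$ on this plane in the two bases. By \eqref{eq.hyp} and \eqref{eq.Q},
$$Q(w)+\lambda_h=Q(g_1)+Q(g_2)\ge2c_0-C\sqrt h.$$
Since $\lambda_h\to0$ by Lemma~\ref{le.up}, we conclude that $Q(w)\ge c_0$.
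\end{proof}

\subsection{The survival probability and the principal eigenfunction}
We normalize $u$ by the condition $\langle1-u,u^*\rangle=0$.

\begin{proposition}\label{pr.surv}
There is $A>0$ such that, with $T_h=A/h$, one has for all $x\in\Omega$ and $t\ge T_h$:
\begin{align}
&\big|\PP_x[\tau>t]-e^{-\lambda_ht}u(x)\big|\le e^{-V/h}e^{-c_0(t-T_h)},\label{eq.surv}\\
&\big|u(x)-\PP_x[\tau>T_h]\big|\le Ce^{-V/h},\label{eq.uP}\\
&|u(x)-1|\le Ce^{f(x)/h}.\label{eq.u1}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1. Decay in $L^2(m)$.} Set $w=1-u$, so that $S_t1=e^{-\lambda_ht}u+S_tw$. We have $\langle S_tw,u^*\rangle=e^{-\lambda_ht}\langle w,u^*\rangle=0$. Proposition~\ref{pr.coer} then gives $\frac d{dt}\|S_tw\|^2\le-2c_0\|S_tw\|^2$ for $t>0$, whence
$$\|S_tw\|\le e^{-c_0t}\|w\|\le e^{-c_0t}(1+\|u\|).$$
Taking $t=1$ and using $0\le S_11\le1$, we get $e^{-\lambda_h}\|u\|\le1+e^{-c_0}(1+\|u\|)$. Since $\lambda_h\to0$, this shows that $\|u\|\le C$. Thus $\|S_tw\|\le Ce^{-c_0t}$.
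\medskip

\noindent\textbf{Step 2. Pointwise decay.} Apply \eqref{eq.gir} to the constant path $\gamma=x$ on $[0,1]$. Then $\EE[G^2]\le e^{\|\bb\|_\infty^2/h}$. Moreover, $Y_1$ has a density at most $Ch^{-d/2}$, and $m$ has a density at least $e^{-C/h}$ on $\Omega$. By the Cauchy-Schwarz inequality, $|S_1g(x)|\le e^{C/h}\|g\|$ for all bounded $g$. With $g=S_{t-1}w$, this yields
$$|S_tw(x)|\le e^{C/h}e^{-c_0t}\quad\text{for }t\ge1,$$
and \eqref{eq.surv} follows by choosing $A=(C+V)/c_0$.
\medskip

\noindent\textbf{Step 3. Estimates on $u$.} We use Lemma~\ref{le.up} with $\alpha=\frac32$. First,
\begin{equation}\label{eq.lT}
\lambda_hT_h\le e^{-V/h},
\end{equation}
so \eqref{eq.surv} at $t=T_h$ gives \eqref{eq.uP}. Next, $\PP_x[\tau\le T_h]\le Ce^{f(x)/h}$. This follows from \eqref{eq.early} if $-V\le f(x)\le0$, and it is trivial if $f(x)>0$. Together with \eqref{eq.uP}, it proves \eqref{eq.u1}.
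\end{proof}

\section{Proof of Theorem~\ref{th.1}}\label{sec.th1}

\noindent\textbf{Step 1. Proof of item a.} The Arrhenius law follows from Lemmas~\ref{le.up} and~\ref{le.low}, by letting $\alpha\to2$. The spectrum of $L_h$ consists of eigenvalues. If $L_hw=\mathsf zw$ with $w\ne0$ and $\mathsf z\ne\lambda_h$, then $w\perp u^*$, and Proposition~\ref{pr.coer} gives $\Re\mathsf z\ge c_0$. As $\lambda_h\to0$, any $c\in(0,c_0)$ is suitable.
\medskip

\noindent\textbf{Step 2. Leveling of $u$ on $K$.} The open set $O=\Omega\cap\{f<-V/2\}$ contains $x_0$, and it is forward invariant under $\varphi_t$ by \eqref{eq.decr}. By compactness, there is $T_K$ such that $\varphi_{T_K}(K)\subset O$. Hence there is $\delta>0$ such that, for $X_0=x\in K$,
$$\sup_{t\le T_K}|X_t-\varphi_t(x)|\le\delta\quad\Longrightarrow\quad\tau>T_K\ \text{ and }\ X_{T_K}\in O.$$
By Gronwall's lemma, this supremum is at most $C\sqrt h\sup_{t\le T_K}|B_t|$. It therefore exceeds $\delta$ with probability $O(e^{-c/h})$. Using \eqref{eq.u1} on $O$, we obtain
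$$u(x)\ge S_{T_K}u(x)\ge(1-Ce^{-c/h})\inf_Ou\ge1-Ce^{-c/h}.$$
Combined with \eqref{eq.uP}, this shows that, uniformly in $x\in K$,
\begin{equation}\label{eq.lev}
u(x)=1+O(e^{-c/h})\quad\text{and}\quad\PP_x[\tau>T_h]=1+O(e^{-c/h}).
\end{equation}

\noindent\textbf{Step 3. Proof of items b and c.} Let $x\in K$. Integrating \eqref{eq.surv} over $[T_h,\infty)$ gives
$$\lambda_h\EE_x[\tau]=\lambda_h\int_0^\infty\PP_x[\tau>s]\,ds=O(\lambda_hT_h)+e^{-\lambda_hT_h}u(x)+O(\lambda_h),$$
and item b follows from \eqref{eq.lT} and \eqref{eq.lev}. For $s\ge T_h$, \eqref{eq.surv} and \eqref{eq.lev} give $\PP_x[\tau>s]=e^{-\lambda_hs}+O(e^{-c/h})$, uniformly in $s$. For $s\le T_h$, both $\PP_x[\tau>s]$ and $e^{-\lambda_hs}$ are $1+O(e^{-c/h})$, by \eqref{eq.lev} and \eqref{eq.lT}. Decreasing $c$ absorbs the constants and proves item c.\qed

\section{Proof of Theorem~\ref{th.2}}\label{sec.th2}

In this section, \eqref{div} and \eqref{normal} are also assumed.

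\subsection{General strategy}
By \eqref{div}, $L_h^*$ is the operator $L_h$ associated with $-\bl$, for which \eqref{ortho} and \eqref{well} hold too. Proposition~\ref{pr.surv} thus allows us to normalize $u^*$ so that
\begin{equation}\label{eq.ustar}
0\le u^*\le2\quad\text{and}\quad|u^*-1|\le Ce^{f/h}\quad\text{on }\Omega.
\end{equation}
Let $\phi\in\mathcal C^\infty(\overline\Omega)$ be real and vanish on $\pa\Omega$. We write
$$\lambda_h\langle\phi,u^*\rangle=\langle L_h\phi,1\rangle+\langle L_h\phi,u^*-1\rangle.$$
Since $e^{-2f/h}L_h\phi=\div\big(e^{-2f/h}(\phi\,\bl-\frac h2\nabla\phi)\big)$, the first term on the right is a boundary integral. The second one is bounded using \eqref{eq.ustar}. This gives
\begin{equation}\label{eq.flux}
\lambda_h\int_\Omega\phi\,u^*e^{-2f/h}=-\frac h2\int_{\pa\Omega}\pa_n\phi\;e^{-2f/h}+O\Big(\int_\Omega|L_h\phi|\,e^{-f/h}\Big).
\end{equation}
It remains to find a function $\phi$, equal to $1$ near $x_0$, for which the last integral is small.

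\subsection{Boundary layers near the points of $\mathsf Z$}
Let $r=\dist(\cdot,\pa\Omega)$. Near $\pa\Omega$, this function is smooth in $\overline\Omega$ and satisfies $|\nabla r|=1$. For $z\in\mathsf Z$, set $\mathsf H'_z=\Hess(f|_{\pa\Omega})(z)$. This form is nonnegative, since $z$ minimizes $f|_{\pa\Omega}$.

\begin{lemma}\label{le.layer}
Let $z\in\mathsf Z$. Then $\mathsf H'_z$ is positive definite, and $\det\Hess f(z)=\mu(z)\det\mathsf H'_z$ if $\nabla f(z)=0$. Moreover, there are a ball $U_z$ centered at $z$ and independent of $h$, and a smooth function $\psi_z:\overline\Omega\cap U_z\to[0,1]$ equal to $1$ on $\pa\Omega\cap U_z$, such that:
\begin{enumerate}
\item[(i)] $(\psi_z+h|\nabla\psi_z|)\,e^{-f/h}\le Ce^{-c|x-z|^2/h}$ on $\Omega\cap U_z$;
\item[(ii)] $\int_{\Omega\cap U_z}|L_h\psi_z|\,e^{-f/h}=O(h^{\frac{d+1}2})$;
\item[(iii)] if $\nabla f(z)\neq0$, then $\frac h2\pa_n\psi_z$ does not depend on $h$ on $\pa\Omega\cap U_z$, and equals $\pa_nf(z)$ at $z$; if $\nabla f(z)=0$, it is the constant $\sqrt{|\mu(z)|h/\pi}$.
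\end{enumerate}
\end{lemma}

\begin{proof}
We write $n=n(z)$ and $y=x-z$. All the estimates below hold for $x\in\overline\Omega$ in a small fixed ball $U_z$.
\medskip

\noindent\textbf{Case 1, when $\nabla f(z)\ne0$.} Here $\mathsf H'_z>0$ by \eqref{normal}, and $\nabla f(z)=\pa_nf(z)\,n$. We have $\pa_nf(z)>0$, since otherwise $f\ge0$ near $z$ in $\Omega$, which contradicts $z\in\pa\Cm$. As $\bl(z)\cdot n=0$, the field $\nabla f-\bl$ is transverse to $\pa\Omega$ near $z$. Let $p(x)$ be the point where its local integral curve through $x$ meets $\pa\Omega$, and set $F=f\circ p$. The function $F$ is smooth, and
$$(\nabla f-\bl)\cdot\nabla F=0,\qquad F=f\ \text{ on }\pa\Omega,\qquad\nabla F(z)=0.$$
The last two properties give $F-f\ge cr$. Moreover, $F\ge c|p(x)-z|^2$ and $|x-p(x)|\le Cr$. Hence
\begin{equation}\label{eq.ph1}
2F-f\ge c(|y|^2+r).
\end{equation}
Define $\psi_z=e^{2(f-F)/h}$. Then (i) follows from \eqref{eq.ph1}, and (iii) from $\frac h2\pa_n\psi_z=\pa_n(f-F)$ on $\pa\Omega$. By \eqref{ortho} and the transport equation for $F$,
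$$|\nabla(F-f)|^2+(\nabla f+\bl)\cdot\nabla(F-f)=|\nabla F|^2,$$
so that $L_h\psi_z=\big(\Delta(F-f)-\frac2h|\nabla F|^2\big)\psi_z$. Consequently,
$$|L_h\psi_z|\,e^{-f/h}\le C\big(1+|y|^2/h\big)e^{-c(|y|^2+r)/h}.$$
Integration yields a factor $h^{\frac{d-1}2}$ in the tangential variables and a factor $h$ in $r$. This proves (ii).
\medskip

\noindent\textbf{Case 2, when $\nabla f(z)=0$.} Write $\mu=\mu(z)$, $\mathsf H=\Hess f(z)$, and $\mathsf L=\Jac\bl(z)$. The form $\mathsf H'_z$ is the restriction of $\mathsf H$ to $n^\perp$. By \eqref{normal}, the vector $\zeta:=\mu\mathsf H^{-1}n$ equals $n+\mathsf H^{-1}\,{}^t\mathsf Ln$, so $\zeta\cdot n=1$ by \eqref{eq.anti}. Decompose $y=y'+s\zeta$, with $y'\perp n$ and $s=y\cdot n$. Since $\mathsf H\zeta=\mu n$,
$$y\cdot\mathsf Hy=y'\cdot\mathsf H'_zy'+\mu s^2.$$
This change of variables has determinant $1$, so $\det\mathsf H=\mu\det\mathsf H'_z$. In particular, $\mathsf H'_z>0$. As $r=-s+O(|y|^2)$, we also get
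\begin{equation}\label{eq.ph2}
f+|\mu|r^2=\tfrac12\big(y'\cdot\mathsf H'_zy'+|\mu|s^2\big)+O(|y|^3)\ge c|y|^2.
\end{equation}
Define $\psi_z=\Psi(r)$, where
$$\Psi(r)=2\sqrt{\frac{|\mu|}{\pi h}}\int_r^\infty e^{-|\mu|t^2/h}dt.$$
Then $\Psi(0)=1$ and $0\le\Psi(r)\le e^{-|\mu|r^2/h}$, so (i) follows from \eqref{eq.ph2}. Item (iii) is immediate. Using \eqref{normal} once more,
$$(\nabla f+\bl)\cdot\nabla r=-n\cdot(\mathsf H+\mathsf L)y+O(|y|^2)=\mu r+O(|y|^2).$$
Since $\frac h2\Psi''=\mu r\Psi'$, it follows that $L_h\psi_z=\Psi'(r)\,O(h+|y|^2)$. By \eqref{eq.ph2},
$$|L_h\psi_z|\,e^{-f/h}\le C\sqrt h\,\big(1+|y|^2/h\big)e^{-c|y|^2/h},$$
which proves (ii).
\end{proof}

\subsection{End of the proof}\mbox{}
\medskip

\noindent\textbf{Step 1. Definition of $\phi$.} The compact set $\mathsf Z$ consists of non-degenerate minima of $f|_{\pa\Omega}$, so it is finite. Choose $\delta>0$ such that the closed balls $\overline B(z,2\delta)$, $z\in\mathsf Z$, are disjoint, lie in $U_z\setminus\{x_0\}$, and contain no zero of $f|_{\pa\Omega}$ other than their centers. Let $\chi_z\in\mathcal C_c^\infty(B(z,2\delta),[0,1])$ be equal to $1$ on $B(z,\delta)$.

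The compact set $\Gamma=\pa\Omega\setminus\bigcup_{z\in\mathsf Z}B(z,\delta)$ does not meet $\oCm$. Let $\chi\in\mathcal C^\infty(M,[0,1])$ be equal to $1$ near $\oCm$ and to $0$ near $\Gamma$, and set
$$\phi=\chi\,\Big(1-\sum_{z\in\mathsf Z}\chi_z\psi_z\Big).$$
Then $0\le\phi\le1$, $\phi=0$ on $\pa\Omega$, and $\phi=1$ near $x_0$.

A point of $\Omega$ where $f=0$ is not critical, and thus belongs to $\oCm$. A point of $\pa\Omega$ where $f=0$ belongs to $\mathsf Z$ or to $\Gamma$. Hence $\overline\Omega\cap\{f\le0\}\subset\oCm\cup\Gamma$, and by compactness,
\begin{equation}\label{eq.chi}
f\ge c>0\quad\text{on }\overline\Omega\cap\supp\nabla\chi.
\end{equation}

\noindent\textbf{Step 2. The three terms of \eqref{eq.flux}.} Expand $L_h\phi$ by the Leibniz rule. The terms containing a derivative of $\chi$ are bounded, and by \eqref{eq.chi} they contribute $O(e^{-c/h})$ to $\int_\Omega|L_h\phi|e^{-f/h}$. The terms containing a derivative of $\chi_z$ are supported in $\{|x-z|\ge\delta\}$, and contribute $O(e^{-c/h})$ by (i). The remaining terms are the $-\chi\chi_zL_h\psi_z$, so (ii) gives
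$$\int_\Omega|L_h\phi|\,e^{-f/h}=O(h^{\frac{d+1}2}).$$
On $\pa\Omega$, we have $-\pa_n\phi=\chi\,\pa_n\psi_z$ in $B(z,\delta)$, and $\pa_n\phi=0$ on $\Gamma$. By (iii) and Laplace's method on $\pa\Omega$,
$$-\frac h2\int_{\pa\Omega}\pa_n\phi\;e^{-2f/h}=(\pi h)^{\frac{d-1}2}\sum_{z\in\mathsf Z}\frac{\frac h2\pa_n\psi_z(z)}{\sqrt{\det\mathsf H'_z}}+O(h^{\frac{d+1}2}).$$
Finally, \eqref{eq.ustar} shows that $\phi u^*$ is bounded and equals $1+O(e^{-c/h})$ near $x_0$. By Laplace's method in $\Omega$,
$$\int_\Omega\phi\,u^*e^{-2f/h}=\frac{(\pi h)^{\frac d2}}{\sqrt{\det\Hess f(x_0)}}\,e^{2V/h}\big(1+O(h)\big).$$

\noindent\textbf{Step 3. Conclusion.} Inserting these three estimates into \eqref{eq.flux}, we obtain
$$\lambda_h\,e^{2V/h}=\sqrt{\det\Hess f(x_0)}\ \sum_{z\in\mathsf Z}\frac{\frac h2\pa_n\psi_z(z)}{\sqrt{\pi h\det\mathsf H'_z}}+O(h^{\frac12}).$$
By (iii), the points $z$ with $\nabla f(z)\ne0$ contribute $\kappa_1h^{-1/2}$. For the other points, $\det\mathsf H'_z=|\det\Hess f(z)|/|\mu(z)|$, and they contribute $\kappa_2$. This proves Theorem~\ref{th.2}.\qed

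\end{document}
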